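\documentclass[11pt, a4paper]{article}
\usepackage{a4wide, natbib, enumitem, booktabs}
\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{hyperref}

\newcommand{\mbf}{\mathbf}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathsf{E}}
\newcommand{\p}{\mathsf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\wh}{\widehat}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{A short proof of the minimax lower bound for change point detection in high-dimensional linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a one-page proof of the minimax lower bound of Cho and Li for detecting a change in high-dimensional regression coefficients. One exponential moment is computed, and Jensen's inequality then handles every sparsity level and every pair of candidate locations at once. The proof has no case distinctions and no auxiliary lemmas. It also yields more: the testing risk tends to one, where the original bound was $1/(4e)$, and the constant in the signal strength may be any number below $1$ in place of $1/6$. As a complement, we give an elementary proof of their upper bound for the dense regime, in which a resampling identity replaces the analysis of fourth-order Gaussian chaos.
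\end{abstract}

\section{Introduction}

How large a change must be before it can be detected is a basic question of change point analysis. For the mean of $n$ Gaussian vectors in $\R^p$, \citet{lgs} find that the answer has two forms, according to whether more or fewer than $\sqrt{p\log\log(n)}$ coordinates move. Sharp constants and covariance changes are studied by \citet{xg} and \citet{moen}, respectively. For regression without a change point, the limits of sparse testing are derived in \citet{itv} and \citet{ccctw}.

\citet{cl} establish the same phase transition for a change in regression coefficients. In their model with at most one change, we observe $(Y_t, \mbf x_t)$, $t \in [n] := \{1, \ldots, n\}$, where
\begin{align}
\label{eq:amoc}
Y_t = \begin{cases}
\mbf x_t^\top \bm\beta_0 + \varepsilon_t, & t \le \theta, \\
\mbf x_t^\top \bm\beta_1 + \varepsilon_t, & t > \theta,
\end{cases}
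\end{align}
and all $\mbf x_t \sim \mc N_p(\mbf 0, \bm\Sigma)$ and $\varepsilon_t \sim \mc N(0, \sigma^2)$ are independent, with $\bm\Sigma \ne \mbf 0$ and $\sigma > 0$. The number of changes is $q \in \{0, 1\}$, and $q = 0$ means that $\bm\beta_0 = \bm\beta_1$ and $\theta = n$. Following their notation, put
\[
\bm\delta = \bm\beta_1 - \bm\beta_0, \qquad \Delta = \min(\theta, n - \theta), \qquad
\Psi = \max\bigl( |\bm\Sigma^{1/2}\bm\beta_0|_2, |\bm\Sigma^{1/2}\bm\beta_1|_2, \sigma \bigr).
\]

Their main theorem (Theorem~1 there) is a lower bound on the detectable values of $\Psi^{-2}|\bm\Sigma^{1/2}\bm\delta|_2^2\Delta$. The only proof we know of is the original one, which ends in four separately estimated cases. The present paper has two parts, and neither uses any result of \citet{cl}.

\begin{enumerate}[label = (\roman*)]
\item \emph{The lower bound without cases.} We prove the main theorem in a stronger form, using nothing beyond Gaussian moments and the inequalities of Cauchy--Schwarz and Jensen. Table~\ref{tab:compare} lists what is removed. See Section~\ref{sec:minimax}.

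\item \emph{The dense upper bound without higher-order chaos.} We reprove their guarantee for quadratic covariance scanning (Theorem~5 there) from Bernstein's inequality. The argument also covers $p < n$, where the dense lower bound applies. This part is independent of the first. See Section~\ref{sec:upper}.
\end{enumerate}

Proofs are collected in the Appendix. The whole proof of the main theorem is Appendix~\ref{app:lower}.

\begin{table}[t]
\caption{The two proofs of the lower bound. Both estimate the second moment of the likelihood ratio of a mixture over supports, signs and locations.}
\label{tab:compare}
\centering
\small
\begin{tabular}{p{0.22\linewidth} p{0.39\linewidth} p{0.29\linewidth}}
\toprule
Task & \citet{cl} & This paper \\
\midrule
Random design & Determinant formula, split on the sign of the overlap, H\"older's inequality & One power series \\
Random support & Comparison of hypergeometric and binomial laws & Exact product formula \\
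Sparse and dense regimes & Two computations & One inequality \\
Pairs of locations & Near and far pairs, in each regime & Jensen's inequality \\
\midrule
Conclusion & Risk $\ge 1/(4e)$ for $\tau \le 1/6$ & Risk $\to 1$ for $\tau < 1$ \\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Notations.}
Throughout, $L = \log\log(n)$ and $n \ge 16$, so that $L \ge 1$. The $\ell_d$-norm of a vector is $|\cdot|_d$, and $|\cdot|_0$ counts its non-zero entries. For matrices, $\|\cdot\|$ is the operator norm. Maximum and minimum are written $\vee$ and $\wedge$, and $\lesssim$ hides a universal constant.

\section{Minimax lower bound}
\label{sec:minimax}

\subsection{Isotropic case}

For a sparsity level $\s \in [p]$, define the rate
\begin{align}
\label{eq:rate}
r = \s \log\bigl( 1 + (\omega \vee \omega^2) \bigr), \qquad \text{where} \quad \omega = \frac{\sqrt{pL}}{\s}.
\end{align}
It is of order $\s\log(epL/\s^2)$ in the sparse regime $\s < \sqrt{pL}$, and of order $\sqrt{pL}$ in the dense regime $\s \ge \sqrt{pL}$. With $\bm\Sigma$ and $\sigma$ fixed, let $\mc P_0$ contain the laws in~\eqref{eq:amoc} with $q = 0$, and let $\mc P_{\s}(\tau)$ contain those with
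\[
q = 1, \qquad |\bm\Sigma^{1/2}\bm\delta|_0 = \s \qquad \text{and} \qquad |\bm\Sigma^{1/2}\bm\delta|_2^2 \, \Delta \ge \tau \Psi^2 r.
\]
The minimax risk over measurable tests $\psi: \R^{n \times (1 + p)} \to [0, 1]$ is
\[
\mc R(\tau) = \inf_\psi \Bigl\{ \sup_{\p \in \mc P_0} \E_\p(\psi) + \sup_{\p \in \mc P_{\s}(\tau)} \E_\p(1 - \psi) \Bigr\}.
\]

\begin{thm}
\label{thm:lower}
Let $\bm\Sigma = \mbf I$ and $\nu \in (0, 1/2)$. There are constants $n_\nu$ and $C_\nu$, depending only on $\nu$, such that whenever $n \ge n_\nu$ and $r \le n^\nu$,
\[
\mc R(\tau) \ge 1 - C_\nu (\log n)^{-(1 - \tau)/2} \qquad \text{for all } \tau \in (0, 1).
\]
In particular, if $r \le n^\nu$ and $n$ is large enough in terms of $\nu$, then $\mc R(\tau) \ge 1/(4e)$ for all $\tau \in (0, 1/6]$.
\end{thm}

The last sentence is Theorem~1 of \citet{cl}. The idea of our proof is as follows. Let $W$ be the inner product of two independent $\s$-sparse sign vectors drawn from a suitable prior, and let $a = r/\s$. The form of~\eqref{eq:rate} gives $\E(e^{aW}) \le \log n$ in both regimes, and this is the only estimate on $W$ that we need. Two changes located at $4^j$ and $4^{j'}$ contribute essentially $\E(e^{\rho\tau aW})$ to the second moment, where $\rho = 2^{-|j - j'|}$. By Jensen's inequality, this is at most $1 + \rho(\log n)^\tau$. The bound is \emph{linear} in $\rho$, so it can be averaged over all pairs of locations directly, and the average of $\rho$ is of order $1/\log n$.

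\begin{rem}
The framework is standard. For the second moment method, see \citet{is}. Mixing over a geometric grid of locations is used by \citet{ghz}, \citet{lgs} and \citet{cl}. Random signs, and a rate of the form~\eqref{eq:rate} obtained by inverting $\cosh$, appear in \citet{baraud}. Priors with one spike per block are familiar from sparse estimation \citep{johnstone}. The restriction to coefficient vectors of norm below $(\text{sample size})^{-1/4}$, under which a random design behaves like an orthogonal one, is present in \citet{itv} and \citet{ccctw}. Our contribution is the reduction to a single exponential moment, and the resulting short argument.
\end{rem}

\subsection{General covariance}

Theorem~\ref{thm:lower} holds unchanged for every positive definite $\bm\Sigma$. Indeed, the invertible substitution $(\mbf x_t, \bm\beta_i) \mapsto (\bm\Sigma^{-1/2}\mbf x_t, \bm\Sigma^{1/2}\bm\beta_i)$ maps $\mc P_0$ and $\mc P_{\s}(\tau)$ onto their isotropic counterparts.

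\section{Upper bound in the dense regime}
\label{sec:upper}

We recall the method QcScan of \citet{cl}. For $k \in [n - 1]$, set $d_t = -\sqrt{(n - k)/(nk)}$ if $t \le k$ and $d_t = \sqrt{k/(n(n - k))}$ if $t > k$. The detector is
\[
T_k = |\mbf S_k|_2^2 - \frac{1}{n}\sum_{t = 1}^n |\mbf x_t|_2^2 \cdot \sum_{t = 1}^n d_t^2 Y_t^2,
\qquad \text{where} \quad \mbf S_k = \sum_{t = 1}^n d_t Y_t \mbf x_t.
\]
Write $B = \|\bm\Sigma\|\Psi^2$ and $V = |\bm\Sigma\bm\delta|_2^2$, so that $V \le 4B$. Since $\sum_t d_t = 0$, we have
\begin{align}
\label{eq:F}
F_k := |\E(\mbf S_k)|_2^2 = \frac{V}{n} \times
\begin{cases}
(n - \theta)^2 k/(n - k), & k \le \theta, \\
\theta^2 (n - k)/k, & k \ge \theta.
\end{cases}
\end{align}
In particular, $F_k \le V \min(k, n - k, \Delta)$.

\begin{prop}
\label{prop:dense}
There are universal constants $C_0$ and $C_1$ such that, under~\eqref{eq:amoc} and for $1 \le z \le \min(k, n - k)$,
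\[
\p\Bigl\{ |T_k - F_k| > C_0 \bigl( B\sqrt{pz} + Bz + \sqrt{B F_k z} \bigr) \Bigr\} \le C_1 e^{-z}.
\]
\end{prop}

When $p \ge n$, the deviation is $\lesssim B\sqrt{pz}$. This recovers Proposition~4 of \citet{cl}, whose centring $F_k + \sum_t d_t^2 |\E(Y_t \mbf x_t)|_2^2$ is within $B$ of $F_k$. Their proof follows \citet{vg} and rests on the tensor norm inequalities of \citet{aw}. We use instead that $\mbf S_k$ is a multiple of a $\mc N_p(\mbf 0, \bm\Sigma)$ vector plus a term lying in a fixed plane.

QcScan maximises $T_k$ by the optimistic search of \citet{kovacs}, with a threshold $\zeta$ and a trimming parameter $\varpi$. It proceeds as follows.
\begin{enumerate}[label = (\alph*)]
\item Let $k^*$ maximise $T_k$ over $\mc D = \{ \lfloor 2^{-l}n \rfloor, \, n - \lfloor 2^{-l}n \rfloor : l = 1, 2, \ldots; \ 2^{-l}n \ge 2\varpi \}$. If $T_{k^*} \le \zeta$, return $(\wh\theta, \wh q) = (n, 0)$.
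\item Otherwise, set $\wh q = 1$. Start from the triple $(s, t, e) = (\lfloor k^*/2 \rfloor, k^*, 2k^*)$ if $k^* \le n/2$, and from $(2k^* - n, k^*, \lceil (n + k^*)/2 \rceil)$ if not.
\item Repeat the following while $e - s > 5$. If $e - t > t - s$, put $w = \lceil (t + e)/2 \rceil$, and move to $(t, w, e)$ when $T_w \ge T_t$ and to $(s, t, w)$ otherwise. If instead $e - t \le t - s$, put $w = \lfloor (s + t)/2 \rfloor$, and move to $(s, w, t)$ when $T_w \ge T_t$ and to $(w, t, e)$ otherwise.
\item Return a maximiser $\wh\theta$ of $T_k$ over $s < k < e$.
\end{enumerate}

\begin{thm}
\label{thm:qcscan}
There are universal constants $c, c_0, c_1, c_2$ with the following property. Let $p \ge L$, $40L \le \varpi \le n/4$ and $\zeta = cB\sqrt{pL}$. Assume that either $q = 0$, or $q = 1$ with $\Delta \ge 2\varpi$ and $V\Delta \ge c_0 B\sqrt{pL}$. Then, with probability at least $1 - c_2/\log n$, QcScan returns $\wh q = q$ and, if $q = 1$,
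\[
|\wh\theta - \theta| \le \frac{c_1 B}{V} \sqrt{\Bigl( p \vee \frac{V\Delta}{B} \Bigr) L}.
\]
\end{thm}

Since $V\Delta/B \le 2n$, the error is $\lesssim B\sqrt{pL}/V$ when $p \ge n$. Taking $\varpi$ of order $L^3$ then gives Theorem~5 of \citet{cl}, as bounded values of $n$ can be absorbed into $c_2$.

\begin{rem}
In the dense regime, the lower bound requires $p < n$, and for such $p$, Remark~3.2 of \citet{cl} states the upper bound with $\sqrt{nL}$ in place of $\sqrt{pL}$. The condition $p \ge L$ is automatic in this regime, because $p \ge \s \ge \sqrt{pL}$. Hence, for $\bm\Sigma = \mbf I$ and $\sqrt{pL} \le n^\nu$, Theorems~\ref{thm:lower} and~\ref{thm:qcscan} both apply and give the same order $\sqrt{pL}$. As in the original, the threshold uses $\Psi$ and the change must satisfy $\Delta \ge 2\varpi$. Neither affects the comparison when $\varpi = 40L$, since our least favourable prior has $\Psi = \sigma$ and $\Delta \ge \sqrt n$.
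\end{rem}

\clearpage
\appendix
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

Rescale the responses so that $\sigma = 1$. Put $a = r/\s$ and $J = \{ j \in \mathbb Z : n^{\nu + 1/2} \le 4^j \le n/2 \}$. For $n \ge n_\nu$, we have $|J| \ge (1/2 - \nu)(\log n)/2$.

\paragraph{The prior.}
Fix $\s$ disjoint blocks in $[p]$, each of size $b = \lfloor p/\s \rfloor \ge p/(2\s)$. Independently in each block, choose a uniform coordinate and give it a uniform sign. All other coordinates are zero, and we call the resulting vector $\bm\xi$. Draw $j$ uniformly from $J$, independently of $\bm\xi$, and set
\[
\theta = 4^j, \qquad \bm\beta_0 = \mbf u := 2^{-j}\sqrt{\tau a}\,\bm\xi, \qquad \bm\beta_1 = \mbf 0.
\]
Then $|\mbf u|_0 = \s$, $\Delta = \theta$ and $|\mbf u|_2^2 = \tau r/\theta \le n^{-1/2} \le 1/4$. Thus $\Psi = 1$, and the law of the data lies in $\mc P_{\s}(\tau)$. Its density with respect to the null law $\p_0$, under which $\bm\beta_0 = \bm\beta_1 = \mbf 0$, is
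\[
\prod_{t \le \theta} \exp\bigl\{ Y_t \, \mbf x_t^\top \mbf u - (\mbf x_t^\top \mbf u)^2/2 \bigr\}.
\]
Let $\Lambda$ be the prior mean of this density. The risk of any test $\psi$ is at least $1 - \E_0[\psi(\Lambda - 1)]$, so the Cauchy--Schwarz inequality gives
\begin{align}
\label{eq:risk}
\mc R(\tau) \ge 1 - \sqrt{\E_0(\Lambda^2) - 1}.
\end{align}
Let primes mark an independent draw from the prior, and let $\mbf x \sim \mc N_p(\mbf 0, \mbf I)$. Under $\p_0$, the $Y_t$ are standard normal and independent of the regressors. Integrating them out yields
\begin{align}
\label{eq:second}
\E_0(\Lambda^2) = \E\Bigl[ \bigl( \E_{\mbf x} \, e^{(\mbf x^\top \mbf u)(\mbf x^\top \mbf u')} \bigr)^{\theta \wedge \theta'} \Bigr].
\end{align}

\paragraph{Step 1: Averaging over the design.}
Let $h = |\mbf u|_2 |\mbf u'|_2 \le 1/4$. By the Cauchy--Schwarz inequality, the $k$th absolute moment of $(\mbf x^\top \mbf u)(\mbf x^\top \mbf u')$ is at most $(2k - 1)!! \, h^k \le k! \, (2h)^k$. Expanding the exponential,
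\[
\E_{\mbf x} \, e^{(\mbf x^\top \mbf u)(\mbf x^\top \mbf u')} \le 1 + \mbf u^\top \mbf u' + \sum_{k \ge 2} (2h)^k \le \exp( \mbf u^\top \mbf u' + 8h^2 ).
\]
Write $W = \bm\xi^\top \bm\xi'$ and $\rho = 2^{-|j - j'|}$, which are independent. Then $(\theta \wedge \theta') \, \mbf u^\top \mbf u' = \rho\tau aW$ and $(\theta \wedge \theta') h^2 = \tau^2 r^2/(\theta \vee \theta') \le n^{\nu - 1/2}$. Hence~\eqref{eq:second} gives
\begin{align}
\label{eq:reduced}
\E_0(\Lambda^2) \le \exp(8n^{\nu - 1/2}) \, \E( e^{\rho\tau aW} ).
\end{align}

\paragraph{Step 2: Averaging over the support and signs.}
By~\eqref{eq:rate}, $y := e^a - 1 = \omega \vee \omega^2$, so
\[
2(\cosh a - 1) = \frac{y^2}{1 + y} \le y \wedge y^2 = \omega^2.
\]
The blocks contribute independently to $W$. Each adds a uniform sign with probability $1/b$, and zero otherwise. Therefore
\[
\E(e^{aW}) = \Bigl( 1 + \frac{\cosh a - 1}{b} \Bigr)^{\s} \le \exp\Bigl( \frac{\s\omega^2}{2b} \Bigr) \le \exp\Bigl( \frac{\s^2\omega^2}{p} \Bigr) = \log n.
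\]

\paragraph{Step 3: Averaging over the locations.}
As $\rho\tau \le 1$, Jensen's inequality and the bound $M^\rho \le 1 + \rho M$, valid for $M > 0$ and $\rho \in [0, 1]$, show that
\[
\E( e^{\rho\tau aW} \mid \rho ) \le (\log n)^{\rho\tau} \le 1 + \rho (\log n)^\tau.
\]
Moreover, $\E(\rho) \le |J|^{-1} \sum_{i \in \mathbb Z} 2^{-|i|} = 3/|J|$. It follows from~\eqref{eq:reduced} that, for some $C_\nu$ depending only on $\nu$,
\[
\E_0(\Lambda^2) \le \exp(8n^{\nu - 1/2}) \Bigl( 1 + \frac{3(\log n)^\tau}{|J|} \Bigr) \le 1 + C_\nu^2 (\log n)^{\tau - 1}.
\]
Substituting this into~\eqref{eq:risk} proves the theorem. \qed

\subsection{Proofs for the results in Section~\ref{sec:upper}}

Dividing $\mbf x_t$ by $\|\bm\Sigma\|^{1/2}$ and $Y_t$ by $\Psi$ divides $T_k$, $F_k$, $V$ and $\zeta$ by $B$. We may therefore take $\|\bm\Sigma\| = \Psi = B = 1$.

\subsubsection{Proof of Proposition~\ref{prop:dense}}

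Let $v_t = \E(Y_t^2) \in (0, 2]$, $g_t = Y_t/\sqrt{v_t}$ and $\bm\gamma_t = \E(Y_t \mbf x_t)$. The vector $\bm\gamma_t$ equals $\bm\Sigma\bm\beta_0$ for $t \le \theta$ and $\bm\Sigma\bm\beta_1$ for $t > \theta$, so $|\bm\gamma_t|_2 \le 1$. By joint Gaussianity, $\mbf x_t - \bm\gamma_t g_t/\sqrt{v_t}$ is independent of $g_t$. Take fresh independent standard normal variables $g'_t$. Then the vectors
\[
\mbf x'_t = \mbf x_t + \bm\gamma_t (g'_t - g_t)/\sqrt{v_t}
\]
are i.i.d.\ $\mc N_p(\mbf 0, \bm\Sigma)$ and independent of the responses. With $A = (\sum_t d_t^2 Y_t^2)^{1/2}$, it follows that $\mbf Z := A^{-1} \sum_t d_t Y_t \mbf x'_t \sim \mc N_p(\mbf 0, \bm\Sigma)$. Furthermore,
\[
\mbf S_k = A\mbf Z + \bm\mu + \mbf R, \qquad \text{where} \quad \bm\mu = \sum_t d_t \bm\gamma_t, \quad \mbf R = \sum_t d_t \bm\gamma_t (g_t^2 - 1 - g_t g'_t).
\]
Both $\bm\mu$ and $\mbf R$ lie in the span of $\bm\Sigma\bm\beta_0$ and $\bm\Sigma\bm\beta_1$. Let $\bm\Pi$ be the orthogonal projection onto this span, and let $Q = n^{-1} \sum_t |\mbf x_t|_2^2$. As $F_k = |\bm\mu|_2^2$,
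\begin{align}
\label{eq:decomp}
T_k - F_k = A^2 \bigl( |\mbf Z|_2^2 - Q \bigr) + 2A (\bm\Pi\mbf Z)^\top (\bm\mu + \mbf R) + 2\bm\mu^\top \mbf R + |\mbf R|_2^2.
\end{align}
Note that $\sum_t d_t^2 = 1$ and $\max_t d_t^2 \le 1/\min(k, n - k) \le 1/z$. By Lemma~\ref{lem:bernstein} and a union bound, the following hold together with probability at least $1 - C_1 e^{-z}$:
\begin{itemize}
\item $A^2 \lesssim 1$, using the weights $d_t^2 v_t$;
\item $|\mbf R|_2 \lesssim \sqrt z$, using the weights $d_t$ on each side of $\theta$, for $g_t^2 - 1$ and $g_t g'_t$ separately;
\item $|\bm\Pi\mbf Z|_2^2 \lesssim z$, using the eigenvalues of $\bm\Pi\bm\Sigma\bm\Pi$, at most two of which are non-zero;
\item $\bigl| |\mbf Z|_2^2 - \tr(\bm\Sigma) \bigr| \lesssim \sqrt{pz} + z$, using the eigenvalues of $\bm\Sigma$;
\item $|Q - \tr(\bm\Sigma)| \lesssim \sqrt{pz} + z$, using $n$ copies of the eigenvalues of $\bm\Sigma/n$.
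\end{itemize}
On this event, \eqref{eq:decomp} gives $|T_k - F_k| \lesssim \sqrt{pz} + z + \sqrt{F_k z}$. \qed

\subsubsection{Proof of Theorem~\ref{thm:qcscan}}

The outline is that of \citet{kovacs}, which \citet{cl} also follow. We include all details, rounding among them. Put $c = 8C_0$ and $\eta = c\sqrt{(p \vee V\Delta) L}$. Then $\eta \ge \zeta$, with equality if $q = 0$. If $q = 1$, then $V\Delta \ge c_0\sqrt{pL} \ge c_0 L$, so a large enough $c_0$ ensures that $\eta < V\Delta/16$.

\paragraph{Step 0: One event for all comparisons.}
Call a triple \emph{active} if $s \le \theta \le e$ and $e - s > 5$. Let $\mc G$ consist of $\mc D$ and the points $t$ and $w$ of all active triples that the search can reach on any data. This set is deterministic, and we claim that $|\mc G| \lesssim \log^3 n$.

In an active triple, the interval to be bisected has length at least $(e - s)/2 \ge 3$. It arises by some number $j$ of rounded bisections from one of $O(\log n)$ starting intervals $[\alpha, \alpha']$. Its length differs from $h = 2^{-j}(\alpha' - \alpha)$ by less than one. Hence $h > 2$, $j + 1 \le \log_2 n$ and $e - s \le 3h$. So $t$ and $w$ lie within $3h$ of $\theta$. Each rounding adds an error of at most $1/2$, so they also lie within $\log_2 n$ of the lattice $\alpha + (h/2)\mathbb Z$. This leaves $O(\log n)$ integers for each of the $O(\log^2 n)$ choices of $[\alpha, \alpha']$ and $j$, which proves the claim.

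Call $k \in \mc G$ \emph{good} if $\min(k, n - k) \ge 4L$. Every point of $\mc D$ is good. By Proposition~\ref{prop:dense} with $z = 4L$ and a union bound, with probability at least $1 - c_2/\log n$,
\[
|T_k - F_k| \le \eta \qquad \text{for all good } k.
\]
We work on this event. If $q = 0$, then $T_{k^*} \le \eta = \zeta$ and $\wh q = 0$. From now on, let $q = 1$. We use that~\eqref{eq:F} and $\mc D$ are invariant under the reflection $(k, \theta) \mapsto (n - k, n - \theta)$.

\paragraph{Step 1: The dyadic grid.}
Let $M = \max_{k \in \mc D} F_k$. If $\theta \le n/2$, then $\mc D$ contains some $k$ with $\theta \le k \le \min(2\theta, n/2)$, because $\theta \ge 2\varpi$. By~\eqref{eq:F}, and by reflection if $\theta > n/2$, we get $M \ge V\Delta/4 > 4\eta$. Thus $T_{k^*} \ge M - \eta > \zeta$ and $\wh q = 1$. In addition,
\begin{align}
\label{eq:high}
F_k \ge M - 2\eta > M/2 \ge V\Delta/8 \qquad \text{for every good $k$ with } T_k \ge T_{k^*}.
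\end{align}

We next check that the starting triple has $s \le \theta \le e$. By reflection, assume that $k^* = \lfloor 2^{-l}n \rfloor \le n/2$. If $\theta < \lfloor k^*/2 \rfloor$, take $k = \lfloor k^*/2 \rfloor = \lfloor 2^{-l-1}n \rfloor$, which is in $\mc D$ as $\theta \ge 2\varpi$. If $\theta > 2k^*$, then $l \ge 2$ as $\theta \le n - 1$, and we take $k = \lfloor 2^{1-l}n \rfloor \in \mc D$, for which $2k^* \le k \le \theta$. In both cases~\eqref{eq:F} gives $M \ge F_k \ge 2F_{k^*}$, contrary to~\eqref{eq:high}.

\paragraph{Step 2: The bisection.}
The value $T_t$ at the middle point never decreases. As long as the triples are active, $t$ and $w$ are good. Indeed, $k^*$ is good, and if $t$ is good, then~\eqref{eq:high} gives $\min(t, n - t) \ge F_t/V \ge \Delta/8$. Hence $\min(w, n - w) \ge \Delta/16 - 1/2 \ge 4L$, and the next middle point is $t$ or $w$.

If the final interval $[s, e]$ contains $\theta$, then $|\wh\theta - \theta| \le 5 \lesssim \eta/V$, since $V \le 4$. Otherwise, consider the move from an active triple $(s, t, e)$ that discards $\theta$. One of $t$ and $w$ becomes the new middle point $m$, and the other becomes an endpoint $k$ lying between $m$ and $\theta$. Since $T_m \ge T_k$, we have $F_k - F_m \le 2\eta$. By reflection, assume that $m < k < \theta$. Then~\eqref{eq:F}, \eqref{eq:high} and $F_\theta \le V\Delta$ give
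\[
F_k - F_m = \frac{V(k - m)(n - \theta)^2}{(n - k)(n - m)} \ge V(k - m) \Bigl( \frac{F_m}{F_\theta} \Bigr)^2 \ge \frac{V(k - m)}{64}.
\]
Therefore $|t - w| \le 128\eta/V$. The choice of $w$ ensures that $e - s \le 4|t - w|$, and both $\theta$ and $\wh\theta$ lie in $[s, e]$. We conclude that $|\wh\theta - \theta| \le 512\eta/V$. \qed

\subsubsection{Supporting lemma}

The following is a standard form of Bernstein's inequality.

\begin{lem}
\label{lem:bernstein}
Let $U_1, \ldots, U_N$ be independent, each distributed as $g^2 - 1$ or as $gg'$, where $g$ and $g'$ are independent standard normal variables. For weights $\mbf w \in \R^N$ and $z > 0$,
\[
\p\Bigl( \Bigl| \sum_i w_i U_i \Bigr| > 3|\mbf w|_2 \sqrt z + 4|\mbf w|_\infty z \Bigr) \le 2e^{-z}.
\]
\end{lem}

\begin{proof}
Assume that $\mbf w \ne \mbf 0$. The two cumulant generating functions are $-x - \frac12\log(1 - 2x)$ and $-\frac12\log(1 - x^2)$, and both are at most $2x^2$ for $|x| \le 1/4$. Take $\lambda = \min\{ \sqrt z/|\mbf w|_2, \, 1/(4|\mbf w|_\infty) \}$. By Chernoff's bound, each of $\pm\sum_i w_i U_i$ exceeds $z/\lambda + 2\lambda|\mbf w|_2^2$ with probability at most $e^{-z}$. This level is at most $3|\mbf w|_2\sqrt z + 4|\mbf w|_\infty z$.
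\end{proof}

\end{document}
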